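\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\per}{{\rm Per}_s}
\newcommand{\pv}{{\rm p.v.}\!}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The graph property for nonlocal minimal surfaces]{A short proof of the graph property\\ for nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dipierro, Savin and Valdinoci: a nonlocal minimal surface in a cylinder, whose exterior datum is a continuous graph, is itself the graph of a uniformly continuous function.

One sliding argument with doubled variables treats interior and boundary points together. It uses no regularity theory, either for the surface or for the obstacle problem.
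\end{abstract}

\subjclass[2020]{49Q05, 35R11, 53A10}
\keywords{Nonlocal minimal surfaces, graph property, doubling of variables.}

\maketitle

\section{Introduction}

The subject of this paper is the shape of the minimizers of the fractional perimeter in a vertical cylinder.

Let $n\ge2$, $s\in(0,1/2)$ and $K(z):=|z|^{-n-2s}$. Following \cite{CRS}, the $s$-perimeter of $E\subseteq\R^n$ in an open set $U$ is
$$\per(E,U):=L(E\cap U,E^c)+L(U\setminus E,E\setminus U),\qquad L(A,B):=\iint_{A\times B}K(x-y)\,dx\,dy.$$
We call $E$ $s$-minimal in $\Omega$ if, for every bounded open $U\subseteq\Omega$, the quantity $\per(E,U)$ is finite and does not decrease when $E$ is modified in $U$.

Identities between sets are meant up to null sets. We normalize $E$ so that it contains its measure theoretic interior and avoids that of $E^c$. Thus $x\in\overline E$ exactly when $|E\cap B_r(x)|>0$ for all $r>0$, and likewise for $E^c$.
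\medskip

Our purpose is to give a simpler proof of the following result, which is Theorem~1.1 of \cite{DSV}.

\begin{theorem}\label{MAIN}
Let $\Omega:=\Omega_o\times\R$, where $\Omega_o\subset\R^{n-1}$ is a bounded open set with $C^{1,1}$ boundary. Suppose that $E$ is $s$-minimal in $\Omega$ and that
\begin{equation}\label{DATUM}
E\setminus\Omega=\{x_n<u(x'),\ x'\notin\Omega_o\}
\end{equation}
with $u:\R^{n-1}\to\R$ continuous. Then there is $v:\R^{n-1}\to\R$, uniformly continuous in $\Omega_o$ and equal to $u$ outside $\Omega_o$, such that
$$E\cap\Omega=\{x_n<v(x'),\ x'\in\Omega_o\}.$$
\end{theorem}

The difficulty is that $v$ may jump across $\partial\Omega_o$, since $\partial E$ may stick to the wall $\partial\Omega$, see \cite{STICK}. At such points of the wall, minimality directly gives only one of the two Euler--Lagrange inequalities.

The proof in \cite{DSV} slides $E$ vertically against itself. Interior contacts are treated by supconvolutions. At contacts on the wall, the missing inequality is recovered from the $C^{1,\frac12+s}$ regularity for the nonlocal obstacle problem, due to Caffarelli, De Silva and Savin \cite{CDS}. Cozzi and Lombardini \cite{CL} later obtained the subgraph property, for more general data, from a rearrangement inequality. They take interior regularity from the gradient estimate of Cabr\'e and Cozzi \cite{CC}, and their proof of continuity up to the boundary again rests on \cite{CDS}. The recent study of the boundary trace in \cite{TRACE} starts from Theorem~\ref{MAIN}.
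\medskip

Here the missing inequality is never needed. We slide until a point $x$ of $\overline E$ and a point $y$ of the translated complement are at the threshold of a penalization $\Phi(x,y)$. Above the datum, $\Phi$ forces $y$ to lie deeper in $\Omega$ than $x$, and below the datum it forces the opposite. So $x$ and $y$ can reach the wall only where the inequality that we need is available. The curvatures at $x$ and $y$ are then compared by an explicit change of variables. The only results that we quote are two basic facts from \cite{CRS}, the density estimate and the viscosity Euler--Lagrange inequality.

Several ideas are borrowed. The vertical sliding, and the use of the exterior datum to get a strict inequality, come from \cite{DSV}. Doubling of variables is the standard tool for viscosity solutions \cite{CIL}, and was applied to the fractional mean curvature by Imbert \cite{IM}. Pushing one of the two points away from the boundary goes back to Soner's work on state constraints \cite{SON}; see \cite{BT} for nonlocal equations that lose their boundary condition. Comparing kernels under a nearly isometric map is a device from Section~5 of \cite{CRS}. What we add is the penalization \eqref{PHI}, with the choice \eqref{GB}, and the map \eqref{T}.
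\medskip

It is asked in \cite{DSV} whether the $C^{1,1}$ assumption can be weakened. Since we do not use \cite{CDS}, small changes in the proof give a partial answer.

\begin{theorem}\label{HOLDER}
Theorem~\ref{MAIN} remains true if $\partial\Omega_o$ is of class $C^{1,\alpha}$ for some $\alpha\in(2s,1)$.
\end{theorem}

Section~\ref{S2} recalls the two facts from \cite{CRS} and deduces a height bound. Section~\ref{S3} contains the calculus concerning $\Phi$. Theorem~\ref{MAIN} is proved in Section~\ref{S4}. Section~\ref{S5}, which is not needed for it, proves Theorem~\ref{HOLDER}.

\section{One-sided minimality and a height bound}\label{S2}

We write the nonlocal mean curvature as
$$H_E(x):=\pv\int_{\R^n}\big(1-2\chi_E(x+z)\big)K(z)\,dz.$$

\begin{proposition}[{\cite[Theorems 4.1 and 5.1]{CRS}}]\label{CRS}
Let $E$ be $s$-minimal in $\Omega$ and $x\in\partial E$. Suppose that $E\cap B_\rho(x)\subseteq\Omega$ up to a null set. Then:
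\begin{itemize}
\item[(i)] $|E\cap B_\rho(x)|\ge c\rho^n$, with $c=c(n,s)>0$;
\item[(ii)] if $x$ is on the boundary of a ball contained in $E^c$, then $H_E(x)$ exists, is finite, and $H_E(x)\le0$.
\end{itemize}
\end{proposition}

The two theorems are stated in \cite{CRS} for one-sided minimizers, so $x$ may lie on $\partial\Omega$. Their hypothesis is that $L(A,E^c)\le L(A,E\setminus A)$ for all $A\subseteq E\cap B_\rho(x)$, and this follows by comparing $E$ with $E\setminus A$ in $\Omega\cap B_\rho(x)$. In (ii), the principal value exists and is not $-\infty$ because the integrand dominates the one for the complement of the ball.

From now on $E$ is as in Theorem~\ref{MAIN}. The next bound is a version of \cite[Lemma 3.3]{DSV}, with a different proof.

\begin{lemma}\label{HEIGHT}
For each $R>0$ there is $M>0$ such that, when $|x'|\le R$, we have $x_n\le M$ if $x\in\overline E$, and $x_n\ge-M$ if $x\in\overline{E^c}$.
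\end{lemma}

\begin{proof}
We may assume that $\overline{\Omega_o}\subset\{|x'|<R\}$. Choose $\rho$ with $c\rho^n>2\rho|\Omega_o|$, and let $M:=\rho+\max_{|x'|\le R+\rho}|u|$. Suppose that $x\in\overline E$, $|x'|\le R$ and $x_n>M$. By \eqref{DATUM}, the horizontal disc $\{|\xi'|\le R,\ \xi_n=x_n\}$ is not contained in $\overline E$, so it contains a point $x_o\in\partial E$. The ball $B_\rho(x_o)$ lies above the graph of $u$, so $E\cap B_\rho(x_o)\subseteq\Omega$. Proposition~\ref{CRS}(i) gives $c\rho^n\le|\Omega\cap B_\rho(x_o)|\le2\rho|\Omega_o|$, a contradiction. The bound for $E^c$ is symmetric.
\end{proof}

\section{A penalization and a change of variables}\label{S3}

Let $g,\beta:\R^n\to\R$ be bounded, with bounded Lipschitz gradients, and assume that
\begin{equation}\label{ND}
|\nabla g|+\beta\ge c_o>0\quad\text{in }\R^n.
\end{equation}
For small $\e>0$ we set
\begin{equation}\label{PHI}
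\Phi(x,y):=\frac{\big(|x-y|-\e\big)_+^2}{\e}+g(x)-g(y)-\e\beta(x).
\end{equation}
The first term is a convex function of $y-x$, with $(2/\e)$-Lipschitz gradient. The positive constants $c$, $C$, $r$ below, and the required smallness of $\e$, depend only on $n$, $s$, $c_o$ and the $C^{1,1}$ norms of $g$ and $\beta$.

\begin{lemma}\label{GRAD}
If $\Phi(x,y)\le0$, then $|x-y|\le C\e$. If also $\Phi(x,y)\ge-\e^2$, then the vectors $a:=-\nabla_x\Phi(x,y)$ and $b:=\nabla_y\Phi(x,y)$ satisfy
$$c\le|b|\le C\qquad\text{and}\qquad|a-b|\le C\e.$$
In particular, neither of them vanishes.
\end{lemma}

\begin{proof}
From $\Phi(x,y)\le0$ we get $(|x-y|-\e)_+^2\le C\e(|x-y|+\e)$, hence $|x-y|\le C\e$. This gives $|b|\le C$ and
$$|b-a|=|\nabla g(x)-\nabla g(y)-\e\nabla\beta(x)|\le C\e.$$
Now let $w:=x+\e\nu$, where $|\nu|=1$ and $\nu\cdot\nabla g(x)=|\nabla g(x)|$. By \eqref{ND}, $\Phi(x,w)\le-c_o\e+C\e^2$. By the convexity of the first term in \eqref{PHI},
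$$\Phi(x,w)\ge\Phi(x,y)+b\cdot(w-y)-C|w-y|^2\ge-C\e|b|-C\e^2.$$
Together, these inequalities give $|b|\ge c$.
\end{proof}

The next lemma matches the points near $x$ with the points near $y$, in such a way that $\Phi$ decreases and the curvature is almost unchanged.

\begin{lemma}\label{MAP}
Let $-\e^2\le\Phi(x,y)\le0$. Then there are $\lambda>0$ and $T:\R^n\to\R^n$, with $T(0)=0$ and $T-{\rm id}$ Lipschitz with constant $C\e$, such that
\begin{equation}\label{DECR}
\Phi\big(x+z,\,y+T(z)\big)<\Phi(x,y)\qquad\text{for }0<|z|\le r,
\end{equation}
where $r\in(0,1)$ is independent of $\e$. Moreover, for every set $F$ such that $H_F(y)$ is finite,
\begin{equation}\label{CURV}
\lambda^{2s}H_F(y)\le\pv\int_{\R^n}\big(1-2\chi_F(y+T(z))\big)K(z)\,dz+C\e^{1-2s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda:=|a|/|b|$. Rotating in a plane that contains $a$ and $b$, we find a matrix $S$, equal to $\lambda$ times a rotation, such that $S^{\top}b=a$ and $|S-I|\le C\e$. With $\Lambda\ge1$ to be chosen, define
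\begin{equation}\label{T}
T(z):=Sz-\Lambda\,\omega(z)\,b,\qquad\omega(z):=|z|\,m(z),\qquad m(z):=\min\{|z|,\e\}.
\end{equation}
Then $h:=T(z)-z$ satisfies
\begin{equation}\label{H}
|h|\le C\Lambda\e|z|\qquad\text{and}\qquad b\cdot h=(a-b)\cdot z-\Lambda|b|^2\omega(z).
\end{equation}

Consider $f(z):=\Phi(x+z,y+z)$. Its gradient $\nabla g(x+z)-\nabla g(y+z)-\e\nabla\beta(x+z)$ is bounded by $C\e$ and is $C$-Lipschitz. Hence $|\nabla f(z)-\nabla f(0)|\le Cm(z)$, and so
\begin{equation}\label{F}
f(z)\le\Phi(x,y)+(b-a)\cdot z+C\omega(z).
\end{equation}
Also, $\nabla_y\Phi(x+z,y+z)=b+\nabla g(y)-\nabla g(y+z)$, and $\nabla_y\Phi$ is $(C/\e)$-Lipschitz. Therefore
\begin{equation}\label{TAY}
\Phi(x+z,y+z+h)\le f(z)+b\cdot h+C|z||h|+C|h|^2/\e.
\end{equation}
When we insert \eqref{H} and \eqref{F} into \eqref{TAY}, the linear terms cancel. Since $\e|z|^2=\max\{|z|,\e\}\,\omega(z)$, we obtain
$$\Phi\big(x+z,y+T(z)\big)-\Phi(x,y)\le\big(C-c^2\Lambda+C\Lambda^2\max\{|z|,\e\}\big)\,\omega(z),$$
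with $c$ and $C$ independent of $\Lambda$. Choosing first $\Lambda$ large, and then $r$ small and $\e\le r$, proves \eqref{DECR}.

With $\Lambda$ now fixed, we have
\begin{equation}\label{DT}
|T(z)-Sz|\le C|z|\,m(z)\qquad\text{and}\qquad|DT(z)-S|\le Cm(z)\quad\text{a.e.}
\end{equation}
So $T-{\rm id}$ is $C\e$-Lipschitz, $T$ is a bi-Lipschitz map of $\R^n$ onto itself, and
$$\big|\lambda^{2s}K(T(z))\det DT(z)-K(z)\big|\le Cm(z)K(z).$$
The right hand side has integral $C\e^{1-2s}$ over $\R^n$. Thus \eqref{CURV} follows from the substitution $z\mapsto T(z)$ in the integral that defines $H_F(y)$. The principal value is not affected: $T(B_\rho)$ and $B_{\lambda\rho}$ differ only within distance $C\rho^2$ of $\partial B_{\lambda\rho}$, and the integral of $K$ over this shell is $O(\rho^{1-2s})$ as $\rho\to0$.
\end{proof}

\section{Sliding with two points and proof of Theorem~\ref{MAIN}}\label{S4}

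\begin{proof}[Proof of Theorem~\ref{MAIN}]
Fix $R$ with $\overline{\Omega_o}\subset\{|x'|<R-1\}$, and let $M$ be given by Lemma~\ref{HEIGHT} for the radius $R+1$. For $x'\in\overline{\Omega_o}$ set
$$v_+(x'):=\max\big\{x_n:(x',x_n)\in\overline{E\cap\Omega}\big\},\qquad v_-(x'):=\min\big\{x_n:(x',x_n)\in\overline{\Omega\setminus E}\big\}.$$
These functions are bounded, $v_+$ is upper semicontinuous, $v_-$ is lower semicontinuous, and $v_-\le v_+$. It suffices to prove that $v_+=v_-$. Indeed, the common value $v$ is then continuous on the compact set $\overline{\Omega_o}$, the interior of $E\cap\Omega$ is exactly its subgraph over $\Omega_o$, and its graph is a null set. Outside $\Omega_o$ we redefine $v:=u$.

Suppose then that $t_o:=v_+(p')-v_-(p')>0$ for some $p'\in\overline{\Omega_o}$. Either $v_+(p')>u(p')$ or $v_-(p')<u(p')$. Replacing $E$, if necessary, by the reflection of $E^c$ across $\{x_n=0\}$, we may assume the former. Let
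$$p:=(p',v_+(p')),\qquad\tau:=\min\{t_o,\ p_n-u(p')\}>0.$$
Then $p\in\overline E$, and $p$ is a limit of points of $\Omega\cap(E^c+t_oe_n)$.
\medskip

\noindent{\em Choice of the penalization.}
Let $d:\R^n\to[-1,1]$ be a $C^{1,1}$ truncation of the signed distance from $\partial\Omega$. It is positive in $\Omega$ and negative outside $\overline\Omega$, and $|\nabla d|=1$ wherever $|d|$ is small. Let $\zeta:\R^n\to[-1,1]$ be smooth, with bounded derivatives, and such that for $|x'|\le R+1$
$$\zeta(x)=-1\ \text{ if }x_n\le u(x')+\frac\tau3,\qquad\zeta(x)=1\ \text{ if }x_n\ge u(x')+\frac{2\tau}3.$$
Such a $\zeta$ exists because $u$ is locally uniformly continuous, so that the two regions are at positive distance. We use \eqref{PHI} with
\begin{equation}\label{GB}
g:=\zeta d,\qquad\beta:=d^2+1-\zeta^2.
\end{equation}
Note that $\beta\ge0$, and $\beta>0$ in $\Omega$. Where $\beta$ is small, $|d|$ is small and $|\zeta|$ is close to $1$, so that $|\nabla g|=|\zeta\nabla d+d\nabla\zeta|\ge1/2$. Thus \eqref{ND} holds.
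\medskip

\noindent{\em The contact pair.}
Let $\e$ be small. Every $q\in\Omega$ close enough to $p$ satisfies $\Phi(p,q)<0$. Indeed, if $p\in\Omega$ then $\Phi(p,p)=-\e\beta(p)<0$, while if $p\in\partial\Omega$ then $\Phi(p,q)=-d(q)$ for such $q$. So we can pick $q\in E^c+t_oe_n$ and $\delta\in(0,\e^2]$ with $\Phi(p,q)\le-\delta$.

Consider the triples $(x,y,t)$ such that
$$t\ge t_o,\qquad x\in\overline E,\qquad|x'|\le R,\qquad y\in\overline{E^c}+te_n,\qquad\Phi(x,y)\le-\delta.$$
They form a closed set, which contains $(p,q,t_o)$. This set is bounded independently of $\e$, because Lemmas~\ref{GRAD} and~\ref{HEIGHT} give $|x-y|\le1$ and $t-M\le y_n\le x_n+1\le M+1$. Take a triple with $t$ maximal, and let $F:=E+te_n$. Then
\begin{equation}\label{MIN}
\Phi(\xi,\eta)\ge-\delta\qquad\text{whenever }\xi\in\overline E,\ |\xi'|\le R\text{ and }\eta\in\overline{F^c},
\end{equation}
since otherwise $(\xi,\eta+\theta e_n,t+\theta)$ would be an admissible triple for small $\theta>0$. In particular $\Phi(x,y)=-\delta$, so Lemmas~\ref{GRAD} and~\ref{MAP} apply to $(x,y)$.
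\medskip

\noindent{\em The Euler--Lagrange inequalities at the contact pair.}
We claim that
\begin{equation}\label{ALT}
\big(x\in\Omega\ \text{ or }\ x_n>u(x')\big)\qquad\text{and}\qquad\big(y\in\Omega\ \text{ or }\ y_n<u(y')+t\big).
\end{equation}
Since $|x-y|\le C\e$, the numbers $x_n-u(x')$ and $y_n-u(y')$ differ by at most $\tau/3$ when $\e$ is small. Also, $\Phi(x,y)<0$ gives $g(x)-\e\beta(x)<g(y)$.

If the first statement in \eqref{ALT} fails, then $d(x)\le0$ and $y_n\le u(y')+\tau/3$, and $\zeta(x)=\zeta(y)=-1$. Hence $d(y)<d(x)(1+\e d(x))\le0$. So $y\notin\overline\Omega$, and \eqref{DATUM} gives $y_n\ge u(y')+t$. This is impossible, as $t\ge\tau$.

If the second statement fails, then $d(y)\le0$ and $x_n\ge u(x')+2\tau/3$, and $\zeta(x)=\zeta(y)=1$. Hence $d(x)(1-\e d(x))<d(y)\le0$. So $x\notin\overline\Omega$, and \eqref{DATUM} gives $x_n\le u(x')$, which is again impossible. This proves \eqref{ALT}.

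By \eqref{ALT} and \eqref{DATUM}, we have $E\subseteq\Omega$ near $x$ and $F^c\subseteq\Omega$ near $y$, up to null sets. In particular $x\in\overline\Omega$, so $|x'|<R-1$. The functions $\Phi(\cdot,y)$ and $\Phi(x,\cdot)$ are $C^{1,1}$, with nonzero gradients at $x$ and $y$ respectively. By \eqref{MIN}, it follows that $x$ is on the boundary of a ball contained in $E^c$, and $y$ is on the boundary of a ball contained in $F$. Both $E$ and $F^c$ are $s$-minimal in $\Omega$, so Proposition~\ref{CRS}(ii) yields
\begin{equation}\label{EL}
H_E(x)\le0\le H_F(y),
\end{equation}
and both curvatures are finite.
\medskip

\noindent{\em Conclusion.}
By \eqref{DECR} and \eqref{MIN}, if $0<|z|\le r$ and $x+z\in E$, then $y+T(z)\in F$. Hence \eqref{EL} and \eqref{CURV} give
\begin{equation}\label{KEY}
0\le\lambda^{2s}H_F(y)-H_E(x)\le2\int_{|z|>r}\big(\chi_E(x+z)-\chi_F(y+T(z))\big)K(z)\,dz+C\e^{1-2s}.
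\end{equation}
Let $\e\to0$ along a sequence for which $x,y\to x_\star$ and $t\to t_\star\ge t_o$, and put $F_\star:=E+t_\star e_n$. The maps $T$ are uniformly bi-Lipschitz and tend to the identity locally uniformly. Approximating $\chi_E$ by continuous functions, we see that $\chi_E(x+\cdot)\to\chi_E(x_\star+\cdot)$ and $\chi_F(y+T(\cdot))\to\chi_{F_\star}(x_\star+\cdot)$ in $L^1_{\rm loc}$. Since $r$ is fixed, \eqref{KEY} becomes
\begin{equation}\label{LIM}
0\le\int_{|z|>r}(\chi_E-\chi_{F_\star})(x_\star+z)\,K(z)\,dz.
\end{equation}
On the other hand, each $\xi\in E\cap\Omega$ satisfies $\Phi(\xi,\xi)=-\e\beta(\xi)<-\delta$ once $\e<\beta(\xi)$, and then $\xi\in F$ by \eqref{MIN}. So $\chi_E\le\chi_{F_\star}$ a.e.\ in $\Omega$. By \eqref{DATUM}, the same inequality holds outside $\Omega$, and it is strict in the strip $\{u(x')<x_n<u(x')+t_\star,\ x'\notin\overline{\Omega_o}\}$, which has infinite measure. The integral in \eqref{LIM} is therefore negative, and this contradiction completes the proof.
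\end{proof}

\section{Less regular domains and proof of Theorem~\ref{HOLDER}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{HOLDER}]
Section~\ref{S2} is unchanged. We first redo Section~\ref{S3} with constants that depend only on $n$, $s$, $\alpha$, $c_o$ and the $C^{1,\alpha}$ norms of $g$ and $\beta$.

In the proof of Lemma~\ref{GRAD} the errors $C\e^2$ become $C\e^{1+\alpha}$, and the lemma holds with $|a-b|\le C\e^\alpha$. Thus $|S-I|\le C\e^\alpha$. In place of \eqref{T}, let $\omega:=m|z|^\alpha$ and $T(z):=z+h$, where
$$h:=\frac m{|z|}(S-I)z-\Lambda\omega b,\qquad\text{so that}\qquad b\cdot h=\frac m{|z|}(a-b)\cdot z-\Lambda|b|^2\omega.$$
Inequality \eqref{F} is replaced by
$$f(z)\le\Phi(x,y)+\frac m{|z|}(b-a)\cdot z+C\omega.$$
For $|z|\le\e$ this is Taylor's formula. For $|z|>\e$, both $|f(z)-f(0)|$ and $\e|b-a|$ are at most $C\e|z|^\alpha=C\omega$.

The error terms in \eqref{TAY} become $C(|z|+|h|)^\alpha|h|+C|h|^2/\e$. Let $\mu:=\max\{|z|,\e\}\le1$. Since $|h|\le C\Lambda m\mu^\alpha$ and $m\mu^\alpha\le\e|z|^\alpha$, these terms are at most $C\Lambda^2\mu^\alpha\omega$. So \eqref{DECR} follows as before. Moreover, \eqref{DT} holds with $m^\alpha$ in place of $m$, and the shell at the end of that proof has width $C\rho^{1+\alpha}$. As $\alpha>2s$, we obtain Lemma~\ref{MAP} with $C\e^\alpha$ and $C\e^{\alpha-2s}$ in place of $C\e$ and $C\e^{1-2s}$.

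In Section~\ref{S4}, let $d$ be a $C^{1,\alpha}$ defining function of $\Omega$, independent of $x_n$, obtained from local ones by a partition of unity. It has the same signs as before, and $|\nabla d|\ge c$ wherever $|d|$ is small, so \eqref{ND} still holds. Choose $\delta\le\e^2/2$ with $\Phi(p,q)\le-2\delta$. Then mollify $g$ and $\beta$ at a scale so small that \eqref{ND} holds with $c_o/2$ and the resulting function $\widetilde\Phi$ satisfies $|\widetilde\Phi-\Phi|<\delta$. This does not increase the $C^{1,\alpha}$ norms.

We now slide using $\widetilde\Phi$. The triple $(p,q,t_o)$ is admissible. The contact pair satisfies $\Phi(x,y)<0$, so \eqref{ALT} still holds. The tangent balls exist because $\widetilde\Phi$ is $C^{1,1}$, and their radii play no role. Finally, $\widetilde\Phi(\xi,\xi)<-\delta$ once $\e<\beta(\xi)$. The rest of the proof is the same.
\end{proof}

\end{document}
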